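\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{PropDef}[Lem]{Proposition/Definition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}{Example}

\newcommand{\dP}{{\mathbb P}}
\newcommand{\dC}{{\mathbb C}}
\newcommand{\dQ}{{\mathbb Q}}
\newcommand{\dZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Prescribed Singularities Beyond the Expected Dimension]{Hypersurfaces
with Prescribed Singularities\\ Beyond the Expected Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J17, 14J70}
\keywords{prescribed singularities, many singularities, Miyaoka's bound,
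spectral bound}

\begin{abstract}
  We prove that every configuration of $A_j$-singularities with bounded $j$
  which uses at most three quarters of Miyaoka's bound is the exact singular
  locus of a surface of degree $d$ in $\dP^3(\dC)$, once $d$ is large. For
  rational double points of bounded type, total Milnor number up to about
  $\frac14d^3$ is sufficient. The previous general existence theorem ends at
  $\frac16d^3$, where the expected dimension becomes negative.

  In $\dP^n$ we treat any finite set of isolated singularity types. All
  configurations up to a size of order $d^n/\sqrt n$ occur, whereas the
  parameter count allows only $d^n/n!$. This order is optimal. For
  $A_j$-singularities, our sufficient condition and Varchenko's necessary
  condition differ by a factor which tends to $\sqrt3$.

  An appendix enlarges the range for surfaces in almost all degrees.
\end{abstract}

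\maketitle

\section{Introduction}

Which configurations of singularities occur on a hypersurface of degree $d$ in
$\dP^n:=\dP^n(\dC)$? For cubic and quartic surfaces there are lists
\cite{Schl,Yang}. In high degree, two parts of the question have received most
of the attention.

The first is the largest number $\mu_{A_j}(d)$ of singular points of one type
$A_j$ on a surface. Chmutov \cite{Chm} for $j=1$ and Labs \cite{Labs} for all
$j$ constructed surfaces with about $\frac{3j+2}{6j(j+1)}d^3$ such points; see
\cite{Esc} for recent refinements. These surfaces satisfy many more conditions
than there are coefficients in their equations. Their singularities cannot be
smoothed independently, so their existence does not imply that of surfaces with
fewer singular points, or with a given mixture of types. For the question of
gaps in the nodal case see \cite{Cat,CG}.

The second is the range in which the singularities impose independent
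conditions, the \emph{T-smooth} range. Shustin and Westenberger \cite{SW}
proved that every configuration of simple singularities from a fixed finite
list occurs if its total Milnor number satisfies
\begin{equation}\label{eqSW}
  \mu\ \le\ \frac{d^n}{n!}-O(d^{n-1}).
\end{equation}
They also gave conditions of order $d^n$ for singularities of corank two and
for quasihomogeneous ones. For T-smooth hypersurfaces the coefficient $1/n!$
is optimal. The known necessary condition, Varchenko's spectral bound
\cite{Var}, has a much larger coefficient, about $\sqrt{6/(\pi n)}$. We know of
no general existence theorem for mixed configurations between the two. In the
case of plane curves, Greuel and Shustin \cite{GS} remark that no systematic
behaviour is visible outside the T-smooth range.

We show that for $n\ge3$ a large part of this region is completely filled. On
surfaces, Miyaoka's bound \cite{Miy} for $k_j$ points of type $A_j$ reads
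$\sum_j\frac{j(j+2)}{j+1}k_j\le\frac23d(d-1)^2$. By corollary~\ref{corSurf},
for bounded $j$ and large $d$ the inequality
\begin{equation}\label{eqMain}
  \sum_j\frac{j(j+2)}{j+1}\,k_j\ \le\ \frac12\,d^3
\end{equation}
is \emph{sufficient} for the existence of a surface with exactly $k_j$ points
of type $A_j$ for every $j$ and no other singularities. So the proportion of
$75\%$, which Labs obtained for one extremal number of each type, holds for all
configurations. Corollary~\ref{corRDP} includes the types $D$ and $E$, with a
smaller constant.

In higher dimensions the gain over (\ref{eqSW}) is superexponential in $n$.
For any finite set of isolated singularity types, the threshold below which all
configurations occur has the order $d^n/\sqrt n$ (corollary~\ref{corOrder}).
Table~\ref{tab} lists the constants for small $n$.

\begin{table}[htbp]
  \begin{center}
    \renewcommand{\arraystretch}{1.45}
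    \begin{tabular}{l|ccccc|c}
      $n$ & $3$ & $4$ & $5$ & $6$ & $7$ & $n\to\infty$\\
      \hline
      sufficient, types $A,D,E$ \cite{SW} &
      $\frac16$ & $\frac1{24}$ & $\frac1{120}$ & $\frac1{720}$ & $\frac1{5040}$ & $1/n!$\\
      sufficient, types $A,D,E$ (here) &
      $\frac14$ & $\frac14$ & $\frac3{16}$ & $\frac3{16}$ & $\frac5{32}$ & $\sqrt{1/(2\pi n)}$\\
      sufficient, types $A$ (here) &
      $\frac38$ & $\frac38$ & $\frac5{16}$ & $\frac5{16}$ & $\frac{35}{128}$ & $\sqrt{2/(\pi n)}$\\
      necessary, types $A,D,E$ \cite{Var} &
      $\frac23$ & $\frac{115}{192}$ & $\frac{11}{20}$ & $\frac{5887}{11520}$ & $\frac{151}{315}$ & $\sqrt{6/(\pi n)}$
    \end{tabular}
  \end{center}
  \caption{The constants $c$ in the conditions $\mu\le(c+o(1))d^n$ for the
    existence of a hypersurface of degree $d$ in $\dP^n$ with a prescribed
    configuration of total Milnor number $\mu$.}
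  \label{tab}
\end{table}

We do not determine the exact asymptotic constants, and we do not raise the
known lower bounds for the single numbers $\mu_{A_j}(d)$.

Our hypersurfaces are sums in separated variables, like those of Chmutov and
Givental \cite{Chm,AGV}. The use of Riemann's Existence Theorem to produce the
degenerate summand is due to Labs \cite{Labs}. What we add is a Morse summand
which keeps almost all critical points of Chmutov's and has, besides, critical
levels of the sizes $1,2,4,8,\dots$. The number of singularities of each type
can then be adjusted to the last digit by the other summand.

\section{Sums in Separated Variables}

A \emph{type} $S$ is given by a germ $f\in\dC\{x_1,\dots,x_r\}$ with an
isolated critical point at the origin and $f(0)=0$. A point of a hypersurface
in $\dP^n$, $n\ge r$, has type $S$ if the hypersurface is analytically
isomorphic there to $f+x_{r+1}^2+\dots+x_n^2=0$. Germs which define the same
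points in this way define the same type. The type of a critical point of a
polynomial is the type of its level set; in one variable, a critical point of
multiplicity $j$ has type $A_j$.

A \emph{configuration} is a formal sum $K=\sum k_iS_i$ of distinct types with
integers $k_i\ge0$. We put $|K|:=\sum k_i$ and $\mu(K):=\sum k_i\mu(S_i)$. We
say that $K$ \emph{occurs in degree $d$ in $\dP^n$} if some hypersurface of
degree $d$ has exactly $k_i$ points of type $S_i$ for each $i$ and is smooth
elsewhere. All logarithms are to the base $2$.

\begin{Def}
  A polynomial $P$ of degree $d\ge2$ is {\bf regular at infinity} if its
  homogeneous part of degree $d$ has an isolated critical point at the origin.
  A number $v\in\dC$ is a {\bf Morse level of size $\nu$} of $P$ if $P$ has
  exactly $\nu$ critical points with value $v$, and these are non-degenerate.
\end{Def}

A polynomial which is regular at infinity has finitely many critical points.

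\begin{Lem}\label{lemSum}
  Let $P(x_1,\dots,x_m)$ and $G(y_1,\dots,y_r)$ have degree $d$ and be regular
  at infinity. Let $X\subset\dP^{m+r}$ be the closure of $\{P(x)=G(y)\}$. The
  singular points of $X$ are the pairs $(x,y)$ of critical points with
  $P(x)=G(y)$. If $x$ is non-degenerate, then $(x,y)$ has the type of $y$.
\end{Lem}
\begin{proof}
  The section of $X$ by the hyperplane at infinity is smooth, so $X$ is smooth
  along it. The affine singular points are found by differentiating, and the
  last claim is the Morse lemma for $P$.
\end{proof}

So a critical point of $G$ whose value is a Morse level of $P$ of size $\nu$
gives $\nu$ singular points of its own type.

\section{Polynomials with Prescribed Critical Values}

In \cite{Labs}, polynomials with two critical values are obtained from plane
trees. We need many critical values. The corresponding consequence of Riemann's
Existence Theorem is due to Thom \cite{Thom}; see also \cite{EKS} and
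\cite[ch.~1]{LZ}.

\begin{Prop}[Thom]\label{propThom}
  Let $d\ge2$ and let $(j_1,v_1),\dots,(j_t,v_t)$ be pairs of a positive
  integer and a complex number, repetitions allowed. Assume
  $$\sum_ij_i=d-1,\qquad \sum_{i:\ v_i=v}(j_i+1)\le d\quad\text{for every }v\in\dC.$$
  Then there is a polynomial of degree $d$ in one variable with exactly $t$
  critical points, the $i$-th of which has multiplicity $j_i$ and value
  $v_i$.\hfill$\Box$
\end{Prop}

We will also apply this to lists with $\sum j_i<d-1$. Such a list is completed
by pairs $(1,w)$ with new, pairwise distinct values $w$. We are free to choose
these values, e.g.\ outside a given finite set.

\section{The Polynomials $P^m_{d,a}$}

For $m\ge1$ put
$$\gamma_m:=\frac1{2^m}\binom{m}{\lfloor m/2\rfloor},\qquad
\gamma'_m:=\frac1{2^m}\binom{m}{\lfloor m/2\rfloor+1}.$$
Then $\gamma'_m\le\gamma_m\le\frac12$ and $\gamma_m+\gamma'_m=2\gamma_{m+1}$.
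Moreover $\gamma_m\ge1/\sqrt{2m+2}$ and $\gamma_m\sim\sqrt{2/(\pi m)}$. A sum
of $m$ Chebychev polynomials has two Morse levels of sizes about $\gamma_md^m$
and $\gamma'_md^m$. We give up a small part of them to create the other levels.

\begin{PropDef}\label{propP}
  Let $m\ge1$, $a\ge0$, and assume $b:=\lfloor d/2\rfloor-2^a\ge1$. There is a
  polynomial $\mathbf{P^m_{d,a}}$ of degree $d$ in $m$ variables, regular at
  infinity, with pairwise distinct Morse levels of the sizes
  $$\gamma_m(2b)^m,\quad\gamma'_m(2b)^m,\qquad 1,\ 2,\ 4,\ \dots,\ 2^{ma}.$$
\end{PropDef}
\begin{proof}
  For $l=1,\dots,m$ choose a polynomial $p_l$ of degree $d$ with only simple
  critical points: $b$ with value $0$, $b$ with value $1$, and $2^e$ with value
  $t_{l,e}$ for $e=0,\dots,a$. These are $2\lfloor d/2\rfloor-1$ points. If $d$
  is odd, we add one with value $t_l$. We take $1$ and all the numbers
  $t_{l,e},t_l$ linearly independent over $\dQ$. No value is used more than
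  $d/2$ times, so $p_l$ exists by proposition~\ref{propThom}.

  Put $P^m_{d,a}:=p_1(x_1)+\dots+p_m(x_m)$. All its critical points are
  non-degenerate. By linear independence, the integer $i$ is a level of size
  $\binom mib^m$, and $t_{1,e_1}+\dots+t_{m,e_m}$ is a level of size
  $2^{e_1+\dots+e_m}$. The exponent takes all values from $0$ to $ma$.
\end{proof}

The small levels are used as follows. Every integer $\rho\ge0$ can be written
as
\begin{equation}\label{eqDigits}
  \rho=\sum_{i=0}^{q}z_i2^i\qquad\text{with integers }z_i\ge0,\quad
  \sum_iz_i\le\frac{\rho}{2^q}+q.
\end{equation}
Indeed, take $z_q=\lfloor\rho/2^q\rfloor$ and the binary digits of the
remainder.

\begin{Exa}
  The polynomial $P^2_{12,1}$ has Morse levels of the sizes $32,16,1,2,4$. Let
  $G(z)$ have degree $12$ and four critical points of multiplicity two, on the
  levels of sizes $32,32,2,1$. Put its three other critical points on the
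  levels of sizes $32,16,1$. The surface $P^2_{12,1}(x,y)=G(z)$ has exactly $67$
  cusps and $49$ nodes.\hfill$\Box$
\end{Exa}

\section{Prescribed $A_j$-Singularities}

For a non-empty configuration $K=\sum k_jA_j$ put
$$\sigma(K):=\sum_{j:\ k_j>0}(j+1).$$
This depends only on the types which appear, and not on their numbers.

\begin{Prop}\label{propA}
  Let $P$ be a polynomial of degree $d$ in $m$ variables which is regular at
  infinity. Suppose it has pairwise distinct Morse levels
  $c,c',v_0,\dots,v_q$ of sizes $\nu,\nu',1,2,\dots,2^q$, where
  $\nu\ge\nu'>0$. Put $R:=2\nu/2^q+q$. If
  \begin{equation}\label{eqCond}
    \sum_j\frac{j(j+1)}{j\nu+\nu'}\,k_j\ \le\ d-1-\sigma(K)R,
  \end{equation}
  then $K$ occurs in degree $d$ in $\dP^{m+1}$.
\end{Prop}
\begin{proof}
  We consider only the $j$ with $k_j>0$. Let $\theta_j$ be the $j$-th term on
  the left of (\ref{eqCond}), so that
  $$k_j=\nu\,\frac{\theta_j}{j+1}+\nu'\,\frac{\theta_j}{j(j+1)}.$$
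  Put $x_j:=\lfloor\frac{\theta_j}{j+1}\rfloor$ and
  $y_j:=\lfloor\frac{\theta_j}{j(j+1)}\rfloor$. The integer
  $k_j-\nu x_j-\nu'y_j$ lies in $[0,2\nu)$. By (\ref{eqDigits}),
  \begin{equation}\label{eqk}
    k_j=\nu x_j+\nu'y_j+\sum_{i=0}^q2^iz_{j,i},\qquad\sum_iz_{j,i}\le R.
  \end{equation}
  We ask for a polynomial $G$ of degree $d$ which has, for each $j$, the
  following critical points of multiplicity $j$: $x_j$ with value $c$, $y_j$
  with value $c'$, and $z_{j,i}$ with value $v_i$.

  Since $j(x_j+y_j)\le\theta_j$, the sum of all multiplicities is at most
  $\sum\theta_j+\sigma(K)R\le d-1$. For the single values we have
  $$\sum_j(j+1)x_j\le\sum_j\theta_j,\qquad
  \sum_j(j+1)y_j\le\sum_j\theta_j,\qquad
  \sum_j(j+1)z_{j,i}\le\sigma(K)R,$$
  and each of these is less than $d$. So $G$ exists by
  proposition~\ref{propThom}. We choose its remaining critical values different
  from all critical values of $P$. By lemma~\ref{lemSum} and (\ref{eqk}), the
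  hypersurface $P=G$ has the configuration $K$.
\end{proof}

\begin{Thm}\label{thmA}
  Let $n\ge3$, $d\ge2$, and let $K=\sum k_jA_j$ be non-empty. Put
  $$\eta:=\Bigl(\frac{\sigma(K)\log d}{d}\Bigr)^{1/n},\qquad C_n:=2^{n-1}+4n-3.$$
  Then $K$ occurs in degree $d$ in $\dP^n$ if
  $$\sum_j\frac{j(j+1)}{j\gamma_{n-1}+\gamma'_{n-1}}\,k_j\ \le\ (1-C_n\eta)\,d^n.$$
\end{Thm}
\begin{proof}
  Write $m=n-1$ and $\sigma=\sigma(K)$. The hypothesis forces
  $\eta<1/C_n\le1/13$, and $\eta d\ge1$ by definition. Choose $a\ge0$ with
  $2^a\le\eta d<2^{a+1}$. We apply proposition~\ref{propA} to $P^m_{d,a}$, with
  $q=ma$.

  We have $2b\ge d-1-2\eta d\ge(1-3\eta)d>0$. Hence
  $$j\nu+\nu'\ \ge\ (j\gamma_m+\gamma'_m)(1-3m\eta)\,d^m.$$
  From $2\nu\le d^m$ we get $R\le(2/\eta)^m+m\log d$. As
  $\sigma\le\sigma\log d=\eta^nd$, it follows that $\sigma R\le(2^m+m)\eta d$,
  and so
  $$d-1-\sigma R\ \ge\ \bigl(1-(2^m+m+1)\eta\bigr)d.$$
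  Since $3m+(2^m+m+1)=C_n$, the hypothesis implies (\ref{eqCond}).
\end{proof}

\begin{Cor}\label{corSurf}
  Let $K=\sum k_jA_j$. It occurs on a surface of degree $d$ in $\dP^3$ in each
  of the following cases:
  \begin{enumerate}
  \item $K$ is non-empty, $d\ge2$, and
    $$\sum_j\frac{j(j+2)}{j+1}k_j\ \le\
    \frac12\Bigl(1-13\Bigl(\frac{\sigma(K)\log d}{d}\Bigr)^{1/3}\Bigr)d^3.$$
  \item Only types with $j\le J$ appear, $d\ge d_0(J)$, and (\ref{eqMain}) holds.
  \end{enumerate}
\end{Cor}
\begin{proof}
  For $n=3$ the coefficient of $k_j$ in theorem~\ref{thmA} is
  $$\frac{4j(j+1)}{2j+1}=2\cdot\frac{j(j+2)}{j+1}\cdot\frac{2j^2+4j+2}{2j^2+5j+2}.$$
  The last factor is less than $1$, which gives (1). For $j\le J$ it is bounded
  away from $1$, while $\eta\to0$ uniformly in $K$. This gives (2).
\end{proof}

The types need not be bounded in (1). The error tends to zero, e.g., for
arbitrary mixtures of types with $j=o(\sqrt{d/\log d})$, and for a bounded
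number of types with $j=o(d/\log d)$.

\section{Adaptation to Other Singularities}\label{secOther}

For types of higher corank we replace $G$ by a polynomial in several
variables. It needs many prescribed critical points on one level, and a few on
other prescribed levels. By finite determinacy, for a finite set $\cS$ of germs
there is an $N\ge2$ such that each $f\in\cS$ is right equivalent to all germs
congruent to $f$ modulo $\fm^N$. We fix such an $N$ for the set under
consideration.

\subsection{Singularities of Corank at Most Two}

A reduced plane curve $C$ of degree $e$ is \emph{T-smooth} if the forms of
degree $e$ surject onto the direct sum of the Tjurina algebras of its singular
points. We use two known results.

\begin{Prop}\label{propPlane}
  Let $\cS$ be a finite set of analytic types of plane curve singularities. A
  configuration $K$ of types in $\cS$ occurs on a T-smooth reduced plane curve
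  of degree $e$ if $\mu(K)\le\alpha e^2-O(e)$, where the error depends only on
  $\cS$. Here one may take
  \begin{enumerate}
  \item $\alpha=\frac12$ if all types in $\cS$ are simple
    (Shustin--Westenberger \cite{SW}, see also \cite{Wes}),
  \item $\alpha=\frac19$ in general (Shustin \cite{Shu}, see also
    \cite{GLS}).\hfill$\Box$
  \end{enumerate}
\end{Prop}

The next lemma adds the other levels.

\begin{Lem}\label{lemPlane}
  Let $C$ be a T-smooth reduced plane curve of degree $e$. Let
  $f_1,\dots,f_t\in\cS$ be germs in two variables, let
  $w_1,\dots,w_t\in\dC\setminus\{0\}$, and let $B\subset\dC$ be a finite set
  containing $0$ and all $w_i$. For $d\ge e+N(t+1)$ there is a polynomial
  $G(y_1,y_2)$ of degree $d$, regular at infinity, such that:
  \begin{enumerate}
  \item the curve $G=0$ has the same configuration as $C$,
  \item $G$ has exactly $t$ critical points with values in $B\setminus\{0\}$,
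    and the $i$-th has value $w_i$ and the type of $f_i$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  Take the line at infinity transversal to $C$, and let $h$ be the affine
  equation of $C$. Choose distinct affine points $p_1,\dots,p_t\notin C$, with
  maximal ideals $\fm_i$. Put $\ell:=d-e$ and $I:=\bigcap\fm_i^N$. Let $U$ be the
  space of polynomials of degree $\le\ell$ in $I$. Using products of $N$-th
  powers of lines through the $p_i$, one sees two facts: the polynomials of
  degree $\le\ell$ surject onto $\dC[y_1,y_2]/I$, and $U$ has no base points in
  $\dP^2$ other than the $p_i$.

  \emph{The levels different from zero.} As $h(p_i)\ne0$, there is a $u_0$ of
  degree $\le\ell$ with $hu_0\equiv w_i+f_i(y-p_i)$ modulo $\fm_i^N$ for all $i$.
  Let $u$ be a general element of $u_0+U$.

  The linear system of curves of degree $\ell$ spanned by $u_0$ and $U$ has no
  base points, since $u_0(p_i)\ne0$. By Bertini's theorem, $D:=\{u=0\}$ is a
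  smooth curve of degree $\ell$ which meets $C$ transversally in $e\ell$ smooth
  points of $C$, and $C\cup D$ is transversal to the line at infinity. For
  $v\in B\setminus\{0\}$, the affine base points of the system spanned by
  $hu_0-v$ and $hU$ are among the $p_i$. So $hu$ is regular at infinity and, again
  by Bertini's theorem, satisfies (2). Its zero level has the singularities of
  $C$ and the nodes $C\cap D$. We have to remove these nodes.

  \emph{Independence of the conditions.} Let $T=T'\oplus T''$ be the sum of the
  Tjurina algebras of $C\cup D$, where $T'$ belongs to $\Sing C$ and $T''$ to
  $C\cap D$. Let $V$ be the space of polynomials of degree $\le d$ in $I$. We
  claim that $V\to T$ is surjective.

  A complete intersection of type $(e,\ell)$ imposes independent conditions on
  curves of degree $\ge e+\ell-2$. So the polynomials of degree $\le d$ surject
  onto $T''$. The products $ug$ with $\deg g\le e$ vanish in $T''$. They surject
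  onto $T'$, because $C$ is T-smooth and $u$ is a unit along $\Sing C$. Hence the
  polynomials of degree $\le d$ surject onto $T$. Finally, the products $hu'$ with
  $\deg u'\le\ell$ vanish in $T$ and surject onto $\dC[y_1,y_2]/I$. Subtracting one
  of them moves any polynomial of degree $\le d$ into $V$ and keeps its image in
  $T$. This proves the claim.

  \emph{Smoothing.} By the claim, the family $\{hu+g=0\}$, $g\in V$, induces a
  submersion from $(V,0)$ to the product of the bases of the semiuniversal
  deformations of the singular points of $C\cup D$. So there are arbitrarily small
  $g\in V$ which preserve the singularities at $\Sing C$ and smooth all points of
  $C\cap D$. For such a $g$, the polynomial $G:=hu+g$ is regular at infinity and
  satisfies (1).

  Let $v\in B\setminus\{0\}$. By compactness, the singular points of the
  projective curve $G=v$ are close to those $p_i$ for which $w_i=v$. Since $g\in I$,
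  the point $p_i$ is still a critical point of $G$, with the same value and type.
  It carries the whole Milnor number, so no other critical point is close to it.
  This proves (2).
\end{proof}

\begin{Thm}\label{thmB}
  Let $\cS$ and $\alpha$ be as in proposition~\ref{propPlane}. Let $n\ge3$ and
  $\eps>0$. For $d\ge d_0(\cS,n,\eps)$, every configuration $K$ of types in $\cS$
  with
  $$\mu(K)\le(\alpha\gamma_{n-2}-\eps)\,d^n$$
  occurs in degree $d$ in $\dP^n$.
\end{Thm}
\begin{proof}
  Put $m=n-2$ and fix a small $\delta>0$. Choose $a$ with
  $2^a\le\delta d<2^{a+1}$. Let $P$ be $P^m_{d,a}$, shifted by a constant so that
  its level of size $\nu=\gamma_m(2b)^m$ is $0$. For large $d$,
  \begin{equation}\label{eqnu}
    \gamma_m(1-3\delta)^md^m\le\nu\le d^m.
  \end{equation}
  Let $v_0,\dots,v_{ma}$ be the levels of sizes $1,\dots,2^{ma}$. They are not zero.

  Let $K=\sum k_sS_s$. By (\ref{eqDigits}) we can write
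  \begin{equation}\label{eqks}
    k_s=\nu x_s+\sum_{i=0}^{ma}2^iz_{s,i},\qquad
    t:=\sum_{s,i}z_{s,i}\le|\cS|\bigl((2/\delta)^m+m\log d\bigr),
  \end{equation}
  where $x_s=\lfloor k_s/\nu\rfloor$. Put $K_0:=\sum x_sS_s$. If $\delta$ is small
  enough in terms of $n$ and $\eps$, then (\ref{eqnu}) gives
  $\mu(K_0)\le\mu(K)/\nu\le(\alpha-\delta)d^2$.

  The number $e:=d-N(t+1)$ is $d-O(\log d)$, uniformly in $K$. So for large $d$,
  proposition~\ref{propPlane} gives a T-smooth curve of degree $e$ with the
  configuration $K_0$. We apply lemma~\ref{lemPlane} to it. We prescribe $z_{s,i}$
  critical points of type $S_s$ with value $v_i$, and we take for $B$ the set of
  all critical values of $P$. By lemma~\ref{lemSum} and (\ref{eqks}), the
  hypersurface $P=G$ has the configuration $K$.
\end{proof}

\begin{Cor}\label{corRDP}
  Fix a finite set of types of rational double points and $\eps>0$. For large $d$,
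  every configuration $K$ of these types with $\mu(K)\le(\frac14-\eps)d^3$ occurs
  on a surface of degree $d$ in $\dP^3$.\hfill$\Box$
\end{Cor}

\subsection{Arbitrary Isolated Singularities}

For general types we use interpolation on a grid. This is wasteful, but the
loss does not depend on $n$.

\begin{Lem}\label{lemGrid}
  Let $\cS$ be a finite set of germs in $r$ variables, and assume
  $M:=\lfloor\frac d{rN}\rfloor\ge1$. Let $f_1,\dots,f_t\in\cS$ with $t\le M^r$, and
  let $w_1,\dots,w_t$ be elements of a finite set $B\subset\dC$. There is a
  polynomial $G$ of degree $d$ in $r$ variables, regular at infinity, with exactly
  $t$ critical points with values in $B$, the $i$-th of which has value $w_i$ and
  the type of $f_i$.
\end{Lem}
\begin{proof}
  Let $\Gamma:=\{1,\dots,M\}^r$ and $\phi(y):=\prod_{i=1}^M(y-i)^N$. Choose distinct
  points $p_1,\dots,p_t\in\Gamma$. At $p_i$ we prescribe the class of
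  $w_i+f_i(y-p_i)$ modulo $\fm_{p_i}^N$. At the other points of $\Gamma$ we
  prescribe the class of $y_1$, which is not critical.

  The ring $\dC[y]/(\phi(y_1),\dots,\phi(y_r))$ surjects onto
  $\bigoplus_{p\in\Gamma}\cO_p/\fm_p^N$. It is spanned by monomials of degree at
  most $r(NM-1)<d$. So some $G_0$ of degree less than $d$ has the prescribed
  classes. Put
  $$G:=G_0+\sum_{l=1}^r\phi(y_l)u_l,$$
  with general $u_l$ of degree $d-NM$. This has the same classes along $\Gamma$. Its
  part of degree $d$ is a general member of a system without base points in
  $\dP^{r-1}$, so $G$ is regular at infinity. The $\phi(y_l)$ have no common zero
  outside $\Gamma$. By Bertini's theorem, $G$ has no critical point outside $\Gamma$
  with value in $B$.
\end{proof}

\begin{Thm}\label{thmC}
  Let $\cS$ be any finite set of types, given by germs in $r$ variables. Let $n>r$
  and $\eps>0$. For $d\ge d_0(\cS,n,\eps)$, every configuration $K$ of types in $\cS$
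  with
  $$|K|\le\Bigl(\frac{\gamma_{n-r}}{(rN)^r}-\eps\Bigr)d^n$$
  occurs in degree $d$ in $\dP^n$.
\end{Thm}
\begin{proof}
  Take $P$ and the decomposition (\ref{eqks}) as in the proof of
  theorem~\ref{thmB}, now with $m=n-r$. We need $x_s$ critical points of type $S_s$
  with value $0$, and $z_{s,i}$ with value $v_i$. Their total number is at most
  $|K|/\nu+O(\log d)$. By (\ref{eqnu}), this is at most $\lfloor d/(rN)\rfloor^r$ if
  $\delta$ is small and $d$ is large. Apply lemma~\ref{lemGrid}, with $B$ the set of
  critical values of $P$, and then lemma~\ref{lemSum}.
\end{proof}

\section{Upper Bounds}

We now compare the sufficient conditions with the necessary ones.

\subsection{The Spectral Bound}

Let $\beta_n$ be the volume of the set of $x\in[0,1]^n$ with
$|x_1+\dots+x_n-\frac n2|\le\frac12$. By the local central limit theorem,
$\beta_n\sim\sqrt{6/(\pi n)}$. The following is a form of Varchenko's bound
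\cite{Var}.

\begin{Prop}\label{propVar}
  If $K$ occurs in degree $d$ in $\dP^n$, then $|K|\le\beta_nd^n+O(d^{n-1})$. If all
  types in $K$ are simple, then $\mu(K)\le\beta_nd^n+O(d^{n-1})$.
\end{Prop}
\begin{proof}
  We normalize spectra to lie in $(0,n)$ and put
  $\Lambda:=(\frac{n-1}2,\frac{n+1}2]$. The number of spectral numbers in $\Lambda$ is
  upper semicontinuous under deformation \cite{Var,Ste}. With a transversal
  hyperplane at infinity, the hypersurface is a fibre of a deformation of an
  isolated homogeneous singularity of degree $d$. The spectrum of the latter
  consists of the numbers $(a_1+\dots+a_n)/d$ with $0<a_i<d$. Of these,
  $\beta_nd^n+O(d^{n-1})$ lie in $\Lambda$.

  Every isolated singularity deforms to a node, whose spectral number is
  $\frac n2$. So it has at least one spectral number in $\Lambda$. A simple
  singularity has all of them there.
\end{proof}

\subsection{The Orbifold Bound for Surfaces}

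For a rational double point $S=\dC^2/\Gamma$ put $w(S):=\mu(S)+1-1/|\Gamma|$, and
extend $w$ additively to configurations. Thus $w(A_j)=\frac{j(j+2)}{j+1}$, and
$w(K)\ge\mu(K)$. Miyaoka \cite{Miy} proved that a configuration of rational double
points on a surface of degree $d\ge4$ in $\dP^3$ satisfies
$$w(K)\ \le\ \textup{Miy}(d):=\tfrac23d(d-1)^2.$$
Corollaries \ref{corSurf} and \ref{corRDP} give a converse up to a constant
factor.

\begin{Cor}
  Fix a finite set $\cS$ of types of rational double points and $\eps>0$. For large
  $d$, a configuration $K$ of types in $\cS$ occurs in degree $d$ in $\dP^3$ if
  $w(K)\le(\frac38-\eps)\,\textup{Miy}(d)$. If $\cS$ contains only types $A_j$, it is
  enough that $w(K)\le\frac34\,\textup{Miy}(d)$.\hfill$\Box$
\end{Cor}

\section{The Threshold in Higher Dimensions}

For a non-empty finite set $\cS$ of types, let $T^n_\cS(d)$ be the largest integer
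$T$ such that all configurations $K$ of types in $\cS$ with $\mu(K)\le T$ occur in
degree $d$ in $\dP^n$. Let $\underline t_n(\cS)$ and $\overline t_n(\cS)$ be the lower
and the upper limit of $T^n_\cS(d)/d^n$ for $d\to\infty$. For simple singularities,
(\ref{eqSW}) says that $\underline t_n(\cS)\ge1/n!$.

\begin{Cor}\label{corOrder}
  Let $\cS$ be given by germs in $r$ variables. There are positive constants $c,C$,
  depending only on $\cS$, such that
  $$\frac c{\sqrt n}\ \le\ \underline t_n(\cS)\ \le\ \overline t_n(\cS)\ \le\ \frac C{\sqrt n}
  \qquad\text{for all }n>r.$$
  For $n\ge3$ there are the following bounds, which do not depend on $\cS$:
  \begin{enumerate}
  \item If all types have corank at most two, then
    $\underline t_n(\cS)\ge\frac19\gamma_{n-2}$.
  \item If all types are simple, then
    $\frac12\gamma_{n-2}\le\underline t_n(\cS)\le\overline t_n(\cS)\le\beta_n$.
  \item If all types are of the form $A_j$, then
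    $\gamma_n\le\underline t_n(\cS)\le\overline t_n(\cS)\le\beta_n$.
  \end{enumerate}
  For $n\to\infty$, the quotient of the upper and the lower bound tends to $2\sqrt3$
  in (2) and to $\sqrt3$ in (3).
\end{Cor}
\begin{proof}
  The general lower bound follows from theorem~\ref{thmC}, because $|K|\le\mu(K)$
  and $\gamma_{n-r}\ge1/\sqrt{2n}$. Proposition~\ref{propVar}, applied to the multiples
  of one $S\in\cS$, gives $\overline t_n(\cS)\le\mu(S)\beta_n$, and
  $\overline t_n(\cS)\le\beta_n$ if $S$ is simple.

  The lower bounds in (1) and (2) are theorem~\ref{thmB}. For (3), note that
  $$\frac{j\gamma_{n-1}+\gamma'_{n-1}}{j+1}\ \ge\ \frac{\gamma_{n-1}+\gamma'_{n-1}}2=\gamma_n.$$
  So the sum in theorem~\ref{thmA} is at most $\mu(K)/\gamma_n$.
\end{proof}

A configuration of simple singularities has negative expected dimension as soon
as $\mu(K)\ge\binom{d+n}n$. For large $n$ and $d$, this holds for all but a very
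small proportion of the configurations in (2) and (3).

\appendix
\section{A Variant with Folding Polynomials}

The best surfaces of \cite{Chm} and \cite{Labs} come from the folding polynomials
$F_s\in\dZ[x,y]$ of the root system $A_2$. We need these facts from \cite{Chm}, for
$s\ge4$: $F_s$ has degree $s$ and leading form $x^s+y^s$, and it has the Morse levels
$0$ and $-1$. The first has size $\frac12s(s-1)$. The second has size $\frac13s(s-3)$
if $3\mid s$, and $\frac13(s(s-3)+2)$ otherwise.

The polynomial $F_s$ has only three critical values. We create the small levels by
a substitution, and for this the degree has to be composite.

\begin{Thm}\label{thmFold}
  Let $d=s\ell$ with $s\ge4$ and $\ell\ge2$. A non-empty configuration
  $K=\sum k_jA_j$ occurs in degree $d$ in $\dP^3$ if
  $$\sum_j\frac{6j(j+1)}{3j+2}\,k_j\ \le\
  \Bigl(1-\frac3s\Bigr)d^2\,\bigl(d-1-\sigma(K)(16s^2+2\log d)\bigr).$$
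\end{Thm}
\begin{proof}
  Choose $a\ge0$ with $\ell/4<2^a\le\ell/2$. By proposition~\ref{propThom} there are
  polynomials $p,\tilde p$ of degree $\ell$ with only simple critical points such that,
  for $e=0,\dots,a$, exactly $2^e$ critical points of $p$ have a value $\xi_e$, and
  exactly $2^e$ critical points of $\tilde p$ have a value $\zeta_e$. We take the sets
  of critical values of $p$ and $\tilde p$ disjoint, and their union $\Xi$
  algebraically independent over $\dQ$.

  Write $F=F_s$ and $P(x,y):=F(p(x),\tilde p(y))$. This has degree $d$ and is regular at
  infinity. Its critical points are of three kinds.
  \begin{itemize}
  \item $p'(x)\ne0\ne\tilde p'(y)$. These points lie over the critical points of $F$.
    The latter have algebraic coordinates and values. So each of them has $\ell^2$
    preimages, at which the substitution is a local isomorphism.
  \item Exactly one derivative vanishes, say $p'(x)=0$. Put $\xi=p(x)\in\Xi$ and
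    $y_0=\tilde p(y)$. Then $F_y(\xi,y_0)=0$, so the critical value $F(\xi,y_0)$ is
    algebraic over $\dQ(\xi)$. It is not algebraic over $\dQ$. Otherwise the closure of
    $(\xi,y_0)$ over $\overline\dQ$ would be a non-vertical curve on which $F$ is constant
    and $F_y=0$. Then $F_x$ would vanish on it too, but the critical points of $F$ are
    isolated.
  \item Both derivatives vanish. The critical value is $F(\xi,\zeta)$ with distinct
    $\xi,\zeta\in\Xi$. The Hessian is diagonal with the non-zero entries $F_xp''$ and
    $F_y\tilde p''$. The value is transcendental over $\dQ(\Xi\setminus\{\xi\})$ and over
    $\dQ(\Xi\setminus\{\zeta\})$. So it differs from the values of the first two kinds and
    from those of all other pairs.
  \end{itemize}
  Therefore $0$ and $-1$ are Morse levels of $P$ of sizes $\nu=\frac12\ell^2s(s-1)$ and
  $\nu'\ge\frac13\ell^2s(s-3)$, with $\nu'\le\nu$. Moreover $F(\xi_e,\zeta_{e'})$ is a Morse
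  level of size $2^{e+e'}$. We apply proposition~\ref{propA} with $q=2a$. Here
  $R\le16s^2+2\log d$ and $j\nu+\nu'\ge(1-\frac3s)\frac{3j+2}6d^2$, so the hypothesis
  implies (\ref{eqCond}).
\end{proof}

\begin{Cor}
  Fix $J$ and $\eps>0$. For all $d$ in a set of natural density one, every
  configuration $\sum_{j\le J}k_jA_j$ with
  $$\sum_j\frac{6j(j+1)}{3j+2}\,k_j\ \le\ (1-\eps)\,d^3$$
  occurs on a surface of degree $d$ in $\dP^3$.
\end{Cor}
\begin{proof}
  By theorem~\ref{thmFold}, this holds for all large multiples of any fixed prime
  $s>\max(4,3/\eps)$. The multiples of finitely many such primes have density
  $1-\prod(1-1/s)$, which can be made arbitrarily close to $1$.
\end{proof}

This region is, up to $\eps$, the convex hull of the origin and of Labs' lower bounds
for the single types. For nodes and cusps it contains every pair $(k_1,k_2)$ which uses
at most $\frac89(1-\eps)$ of Miyaoka's bound.

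\end{document}
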